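\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\act}{\mathbf{act}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\defini}{\textbf}

\title{The External Boundary of Diffusion-Limited Aggregation\\ in High Dimension}
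\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study standard Diffusion-Limited Aggregation on $\Z^d$ for large $d$. We prove that linearly many edges join the cluster to the infinite component of its complement, which confirms in high dimension a prediction of Dembo and Junge. We also show that the complement of the infinite cluster percolates, and that this cluster has an upper density tending to $0$ as $d\to\infty$, even after all its holes have been filled.
\end{abstract}

\section*{Introduction}

Diffusion-Limited Aggregation (DLA) is the growth model of Witten and Sander \cite{WS}. One starts with a single occupied site of $\Z^d$. A random walker comes from infinity and is frozen at the first site it visits that touches the occupied set. A second walker is treated in the same way, then a third one, and we write $A_n$ for the cluster of the first $n$ particles. In simulations, $A_n$ is a thin branched object into which the outside penetrates deeply.

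Proofs lag far behind these pictures. Kesten \cite{K87,K90} showed that the radius of $A_n$ is $O(n^{2/(d+1)})$, up to a logarithmic correction for $d=3$; see also \cite{Law,LS}. Eberz-Wagner \cite{EW} showed that the planar cluster has infinitely many holes. The strongest results on the geometry of the cluster are those of Dembo and Junge \cite{DJ}. They prove that, for every $d\geq2$, the number of edges leaving $A_n$ almost surely grows linearly. They deduce that there is some $\alpha(d)>0$ such that almost surely, for every compact $R\subset\R^d$ of volume $1$,
\begin{equation}\label{eq:DJ}
\liminf_{n\to\infty}\ \frac{|A_n\setminus n^{1/d}R|}{n}\geq\alpha(d).
\end{equation}

These statements count every vacant site, including those locked in holes. They would hold for a cluster resembling a round cheese, with a smooth rind and microscopic bubbles. What tells a branched cluster from a cheese is its \emph{external} boundary: the set of the edges that join it to the infinite component of its complement. Dembo and Junge \cite[Section~1.4]{DJ} expect this boundary to have linear size too, for every $d\geq2$. They also conjecture that \eqref{eq:DJ} holds with $\alpha(d)=1$.

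We prove the first prediction for all sufficiently large $d$. In these dimensions, we further show that the cluster with its holes filled occupies only a small fraction of any large region, so that it is not a ball of any radius. We also obtain $\alpha(d)\geq1-Cd^{-1/3}$. To our knowledge, no linear lower bound on the external boundary was known in any dimension $d\geq 2$.\footnote{For DLA in other geometries, including high-dimensional ones, see \cite{BY,Eld,FP}.} We do \emph{not} reach small dimensions: the argument is effective, but the threshold it gives is enormous. Nor do we prove that $\alpha(d)=1$ for any fixed $d$.

The difficulty is that a single closed surface of particles can hide an arbitrarily large part of the boundary. All such surfaces must be controlled at once, for a dynamics that is neither local nor monotone. We borrow the language of activities from Martineau's study of directed DLA \cite{Mar}. There, the walks are reversed, so that each edge leading to the cluster receives an \emph{activity}, namely the probability of escaping from its outer end. To show that a given site may never be added, Martineau reroutes walks and thereby finds a competitor that is much more active. Following Kesten, he also turns bounds on activities into bounds on the geometry, through an exponential inequality of Freedman \cite{Fre} and a count of paths. Our argument has a similar structure. Our rerouting is a sideways shift by one step, and the high dimension provides a large number of competitors.

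\medskip

Section~\ref{sec:model} sets up the model and states the results. The comparison of activities is carried out in Section~\ref{sec:act}. In Section~\ref{sec:good}, we deduce that a single vacant component fills most of the space around any ``good'' site. Section~\ref{sec:bad} shows that the other sites are sparse, and the theorems are proved in Section~\ref{sec:inf}.

\begin{small}
\begin{notation}
The letter $C$ denotes absolute constants, which may change from line to line. In particular, they do not depend on $d$. From Section~\ref{sec:good} on, $d$ is assumed to exceed a large enough absolute constant.
\end{notation}
\end{small}

\section{Presentation of the model}\label{sec:model}

\subsection{Some notation}

Let $d\geq3$ and $D:=2d$. We write $x\sim y$ if $x$ and $y$ are nearest neighbours in $\Z^d$. Unless stated otherwise, paths and connected components refer to this adjacency. A \defini{direction} is one of the $D$ neighbours of $0$. For $S\subset\Z^d$, we set
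\[
\deg_S(x):=|\{y\in S:y\sim x\}|\qquad\text{and}\qquad\partial S:=\{x\notin S:\deg_S(x)\geq1\}.
\]
The \defini{filling} $\Fill(S)$ is the union of $S$ and of the finite components of $\Z^d\setminus S$. It is non-decreasing in $S$.

At time $n$, a site is \defini{occupied} if it belongs to $A_n$, it is a \defini{wall} if it belongs to $\partial A_n$, and it is \defini{free} otherwise. The numbers of occupied, wall and free neighbours of $x$ are denoted by
\[
a_n(x),\qquad w_n(x),\qquad f_n(x).
\]
A free site has no occupied neighbour, and a site that has stopped being free is never free again. Finally, $A_\infty:=\bigcup_nA_n$ and $a_\infty:=\deg_{A_\infty}$.

\subsection{Definition by activities}

Set $A_1:=\{0\}$ and assume that $A_n$ has been built. Let $\act_n(z)$ be the probability that a simple random walk started at $z$ visits only free sites, at time $0$ included. A \defini{growth-edge} is a pair $(z,y)$ of neighbours such that $z$ is free and $y$ is a wall. Its \defini{activity} is $\act_n(z)$. We pick a growth-edge $(Z_n,Y_n)$ with probability proportional to its activity, and we set
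\[
A_{n+1}:=A_n\cup\{Y_n\}.
\]
One should think of $(Z_n,Y_n)$ as the last step of the incoming walker.

This is the usual DLA, as considered in \cite{K90,DJ}. Indeed, for $d\geq3$, the harmonic measure from infinity of a finite set gives each of its points a mass proportional to the probability that a walk started there never returns to the set \cite[Proposition~6.5.4]{LL}. For the set $A_n\cup\partial A_n$ and a point $y$ of it, this probability is $D^{-1}\sum_{z\sim y}\act_n(z)$.

Let $\F_n$ be generated by $(Z_k,Y_k)_{k<n}$. Write $p_n(z):=\act_n(z)/\sum_{x}\act_n(x)w_n(x)$, which vanishes unless $z$ is free. We will use only two properties of the dynamics:
\begin{align}
&\P[(Z_n,Y_n)=(z,y)\mid\F_n]=p_n(z)&&\text{for every growth-edge }(z,y),\label{eq:last}\\
&\sum_{z\sim x}p_n(z)\leq D\,p_n(x)&&\text{for every free site }x.\label{eq:harm}
\end{align}
The second one holds with equality, by the Markov property.

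\subsection{Results}

\begin{theorem}\label{thm:ext}
There is some $d_0$ such that the following holds for every $d\geq d_0$. Almost surely, for all large $n$, at least $n/50$ edges join $A_n$ to the infinite component of $\Z^d\setminus A_n$.
\end{theorem}

\begin{theorem}\label{thm:dens}
There are absolute constants $d_0$ and $C$ such that, for every $d\geq d_0$, the following holds almost surely. The set $\Z^d\setminus A_\infty$ has an infinite component and, for every compact $R\subset\R^d$,
\begin{align*}
\limsup_{r\to\infty}\ r^{-d}\,|A_\infty\cap rR|&\leq Cd^{-1/3}\vol(R),\\
\limsup_{r\to\infty}\ r^{-d}\,|\Fill(A_\infty)\cap rR|&\leq Cd^{-1/18}\vol(R).
\end{align*}
\end{theorem}

Since $A_n\subset A_\infty$, the first inequality gives \eqref{eq:DJ} with $\alpha(d)=1-Cd^{-1/3}$. Since $\Fill(A_n)\subset\Fill(A_\infty)$, the second one prevents $\Fill(A_n)$ from covering most of $r_nR$, whatever the sequence $r_n\to\infty$ and the compact $R$ of positive volume.

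\subsection{Some heuristics}

This subsection is informal, and the proofs do not rely on it. To cut the cube $\{0,1\}^d$ into two large pieces, one must remove a fraction of its sites of order at least $d^{-1/2}$. Our bound on the density of the cluster is $d^{-1/3}$, which is too weak to forbid this. However, a separating surface cannot be made of scattered particles. It forces the presence of sites with many occupied neighbours, and we will show that these have density at most $Cd^{-5/9}$.

For a site $b$ to acquire many occupied neighbours, particles must keep landing next to $b$ when it already has a lot of them. Consider such a landing, through a growth-edge $(z,y)$.
\begin{itemize}
\item If $y$ has many free neighbours, then the landing uses them all up. This cannot happen often.
\item If $y$ has few free neighbours and $z$ touches many walls, then $y$ has few chances of being added, and each of them is slim.
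\item If $z$ touches few walls, then we shift the end of the walk sideways, to the site $b+(z-y)$. This site typically touches many walls. The landing thus has competitors whose total activity is much larger than its own.
\end{itemize}

\section{Comparison of activities}\label{sec:act}

\begin{definition}
A \defini{weight} is a summable function $\varphi:\Z^d\to(0,\infty)$ such that $\varphi(x)\leq2\varphi(y)$ whenever $x\sim y$. We write $\varphi(S):=\sum_{x\in S}\varphi(x)$.
\end{definition}

A finite sum of weights is a weight. By double counting, for every weight $\varphi$ and every $S\subset\Z^d$,
\begin{equation}\label{eq:double}
\frac D2\,\varphi(S)\leq\sum_x\varphi(x)\deg_S(x)\leq2D\,\varphi(S).
\end{equation}
For an integer $t\geq1$, let $H_t:=\{b\in\Z^d:a_\infty(b)\geq t\}$.

\begin{proposition}\label{prop:key}
Fix $U,M\in[1,D]$ and $t\in\{1,\dots,D\}$. One can attach to every weight $\varphi$ a real random variable $\Delta(\varphi)$, additive in $\varphi$, such that
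\begin{equation}\label{eq:key}
\sum_b\varphi(b)\,(a_\infty(b)-t)_+\leq\frac{4D}U\,\varphi(\Z^d)+\frac{2UD}M\,\varphi(H_t)+\frac{48MD}t\,\varphi(A_\infty)+\Delta(\varphi)
\end{equation}
and, for every $\lambda>0$,
\begin{equation}\label{eq:tail}
\P[\Delta(\varphi)\geq\lambda]\leq\exp\left(-\frac{\lambda}{125D^2\|\varphi\|_\infty}\right).
\end{equation}
\end{proposition}

\begin{proof}
For $n\in\{1,2,\dots,\infty\}$, set
\[
g_n(y):=\sum_{b\sim y}\varphi(b)\,\ind_{a_n(b)\geq t}.
\]
For each $b$, the quantity $a_n(b)$ starts from $a_1(b)\leq1\leq t$ and increases by $1$ each time that $Y_n\sim b$. Therefore, the left-hand side of \eqref{eq:key} is equal to $\sum_{n\geq1}g_n(Y_n)$. We bound this sum by going through the three cases of the heuristics.

\medskip\noindent\textbf{Step 1: Landings with many free neighbours.}
If $f_n(Y_n)>U$, then
\[
g_n(Y_n)\leq2D\,\varphi(Y_n)\leq\frac{4D}U\sum_{\substack{z\sim Y_n\\ z\text{ free at time }n}}\varphi(z).
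\]
None of the sites $z$ in this sum is free at time $n+1$, so each site appears for at most one value of $n$. Hence
\begin{equation}\label{eq:wide}
\sum_ng_n(Y_n)\,\ind_{f_n(Y_n)>U}\leq\frac{4D}U\,\varphi(\Z^d).
\end{equation}
It remains to bound the sum of the variables $\xi_n:=g_n(Y_n)\ind_{f_n(Y_n)\leq U}$.

\medskip\noindent\textbf{Step 2: Landings from a site that touches many walls.}
Let $W_n$ be the set of the neighbours $y$ of $Z_n$ that are walls at time $n$ and satisfy $f_n(y)\leq U$. Set
\[
\eta_n':=\frac1M\sum_{y\in W_n}g_n(y).
\]
By \eqref{eq:last}, conditionally on $\F_n$ and $Z_n$, the site $Y_n$ is uniform among the $w_n(Z_n)$ walls adjacent to $Z_n$. Consequently,
\begin{equation}\label{eq:contested}
\E\big[\xi_n\ind_{w_n(Z_n)>M}\mid\F_n\big]\leq\E[\eta_n'\mid\F_n].
\end{equation}
Whenever $y\in W_n$, we have $1\leq f_n(y)\leq U$ and $f_{n+1}(y)<f_n(y)$, because $Z_n$ stops being free. As $f_n(y)$ is non-increasing in $n$, a given site $y$ belongs to $W_n$ for at most $U$ values of $n$. Since $g_n\leq g_\infty$, we get
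\begin{equation}\label{eq:eta1}
\sum_n\eta_n'\leq\frac UM\sum_yg_\infty(y)=\frac{UD}M\,\varphi(H_t).
\end{equation}

\medskip\noindent\textbf{Step 3: Landings from a site that touches few walls.}
In this step, ``occupied'', ``wall'' and ``free'' refer to time $n$. Let $(z,y)$ be a growth-edge, and let $u$ be a direction such that $a_n(y+u)\geq t$. Put $x:=z+u$. As $z$ is free, $x$ is either a wall or free. The first case occurs for at most $w_n(z)$ directions $u$.

Assume that $x$ is free. If $u'$ is a direction such that $y+u+u'$ is occupied, then
\[
x+u'=(y+u+u')+(z-y)
\]
has an occupied neighbour. It is not itself occupied, since it is adjacent to the free site $x$. It is thus a wall, and this proves that $w_n(x)\geq t$.

Moreover, $\varphi(y+u)\leq4\varphi(z)$ for every direction $u$. Altogether,
\[
g_n(y)\leq4\varphi(z)\bigg(w_n(z)+\frac1t\sum_{\substack{x\sim z\\x\text{ free}}}w_n(x)\bigg).
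\]
By \eqref{eq:last}, the conditional probability that $Z_n=z$ is $p_n(z)w_n(z)$. Summing over the sites $z$ such that $w_n(z)\leq M$, and then using \eqref{eq:harm}, we obtain
\begin{align*}
\E\big[\xi_n\ind_{w_n(Z_n)\leq M}\mid\F_n\big]
&\leq4M\sum_zp_n(z)w_n(z)\varphi(z)+\frac{8M}t\sum_{x\text{ free}}w_n(x)\varphi(x)\sum_{z\sim x}p_n(z)\\
&\leq\Big(4M+\frac{8MD}t\Big)\,\E[\varphi(Z_n)\mid\F_n].
\end{align*}
Set $\eta_n'':=\frac{24MD}t\varphi(Y_n)$. Since $t\leq D$ and $\varphi(Z_n)\leq2\varphi(Y_n)$, we have shown that
\begin{equation}\label{eq:lone}
\E\big[\xi_n\ind_{w_n(Z_n)\leq M}\mid\F_n\big]\leq\E[\eta_n''\mid\F_n].
\end{equation}
The sites $Y_n$ are distinct, so
\begin{equation}\label{eq:eta2}
\sum_n\eta_n''\leq\frac{24MD}t\,\varphi(A_\infty).
\end{equation}

\medskip\noindent\textbf{Step 4: Concentration.}
Let $\eta_n:=\eta_n'+\eta_n''$ and
\[
\Delta(\varphi):=\sum_{n\geq1}(\xi_n-2\eta_n).
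\]
This series converges absolutely, by \eqref{eq:eta1}, \eqref{eq:eta2} and the bound $\sum_n\xi_n\leq D\varphi(\Z^d)$. Each of its terms is additive in $\varphi$. Inequality \eqref{eq:key} follows from \eqref{eq:wide}, \eqref{eq:eta1} and \eqref{eq:eta2}.

For \eqref{eq:tail}, we use an exponential supermartingale, in the manner of \cite{Fre}. The variables $\xi_n$ and $\eta_n$ are $\F_{n+1}$-measurable and take their values in $[0,B]$, where $B:=25D^2\|\varphi\|_\infty$. Put $\theta:=1/(5B)$ and $X_n:=\theta(\xi_n-2\eta_n)$. Then $|X_n|\leq1$ and
\[
X_n^2\leq\theta^2(\xi_n^2+4\eta_n^2)\leq\frac\theta5(\xi_n+4\eta_n),
\]
so that
\[
e^{X_n}\leq1+X_n+X_n^2\leq1+\frac{6\theta}5(\xi_n-\eta_n).
\]
By \eqref{eq:contested} and \eqref{eq:lone}, we get $\E[e^{X_n}\mid\F_n]\leq1$. Fatou's Lemma gives $\E[e^{\theta\Delta(\varphi)}]\leq1$, and Markov's inequality yields \eqref{eq:tail}.
\end{proof}

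\section{The vacant set around a good site}\label{sec:good}

For $c\in\Z^d$, consider the weight
\[
\pi_c(x):=3^{-d}\,2^{-\|x-c\|_1}.
\]
It is a product probability measure, and $\pi_c(x)=\pi_x(c)$. Let $\Delta_1$ and $\Delta_2$ be given by Proposition~\ref{prop:key} for the respective parameters
\[
(U,M,t)=\big(D^{1/3},D^{2/3},\lceil192D^{2/3}\rceil\big)\quad\text{and}\quad(U,M,t)=\big(D^{5/9},D^{7/9},\lfloor D/16\rfloor\big).
\]

\begin{definition}
A site $c$ is \defini{good} if $\Delta_1(\pi_c)<1$ and $\Delta_2(\pi_c)<1$, and \defini{bad} otherwise. A site $b$ is \defini{crowded} if $a_\infty(b)\geq D/8$. The set of the crowded sites is denoted by $H$. A site is \defini{vacant} if it does not belong to $A_\infty$.
\end{definition}

\begin{fact}\label{fact:sparse}
If $c$ is good, then $\pi_c(A_\infty)\leq800D^{-1/3}$ and $\pi_c(H)\leq CD^{-5/9}$.
\end{fact}

\begin{proof}
Take the first set of parameters. By \eqref{eq:double}, \eqref{eq:key} and the inequality $a_\infty\leq t+(a_\infty-t)_+$,
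\[
\frac D2\,\pi_c(A_\infty)\leq t+4D^{2/3}+2D^{2/3}+\frac D4\,\pi_c(A_\infty)+1.
\]
As $t\leq193D^{2/3}$, the first bound follows.

Now take the second set of parameters, for which $D/17\leq t\leq D/16$. By \eqref{eq:double}, we have $\pi_c(H_t)\leq\frac{2D}t\pi_c(A_\infty)\leq CD^{-1/3}$. On $H$, we have $a_\infty-t\geq t$. Hence \eqref{eq:key} gives
\[
t\,\pi_c(H)\leq4D^{4/9}+CD^{7/9}D^{-1/3}+1\leq CD^{4/9},
\]
which is the second bound.
\end{proof}

We will combine this with an isoperimetric inequality. It is the analogue for $\pi_c$ of Talagrand's inequality on the discrete cube \cite{Tal}. We prove it at the end of the section, by the tensorisation method of Bobkov and Houdr\'e \cite{Bob,BH}.

\begin{lemma}\label{lem:iso}
For every $c\in\Z^d$ and every $J\subset\Z^d$,
\[
\pi_c(J)\,(1-\pi_c(J))\leq33\sum_{y\in\partial J}\pi_c(y)\sqrt{\deg_J(y)}.
\]
\end{lemma}

\begin{proposition}\label{prop:giant}
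If $c$ is good, then $\Z^d\setminus A_\infty$ has a component $\mathcal C_c$ such that $\pi_c(\mathcal C_c)\geq1-Cd^{-1/18}$.
\end{proposition}

\begin{proof}
Let $I$ be any union of components of $\Z^d\setminus A_\infty$. We smooth $I$ by a majority rule:\footnote{The fact that cutsets of $\Z^d$ are described by their sites of large degree is familiar from contour arguments in high dimension; see e.g.\ \cite{Pel}.}
\[
J:=\{x\in\Z^d:\deg_I(x)\geq D/2\}.
\]
A vacant site outside $I$ has no neighbour in $I$, and a site of $I\setminus H$ has more than $7D/8$ of them. The symmetric difference of $I$ and $J$ is thus contained in $A_\infty\cup H$.

We claim that every $y\in\partial J\setminus H$ has at least $3D/8$ crowded neighbours. Let $x\in J$ be adjacent to $y$. If $u$ is a direction such that $x+u\in I$, then its neighbour $y+u$ belongs to $I$ or to $A_\infty$. Since $y$ is not crowded, $\deg_I(y)>D/2-D/8=3D/8$. On the other hand, $y\notin J$, so $y$ also has more than $3D/8$ vacant neighbours outside $I$.

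Take directions $u$ and $u'$ such that $y+u\in I$ and $y+u'$ is vacant and outside $I$. The site $y+u+u'$ is adjacent to two different components of $\Z^d\setminus A_\infty$, so it belongs to $A_\infty$. Letting $u'$ vary, we see that $y+u$ is crowded. This proves the claim.

The claim and \eqref{eq:double} give
\[
\pi_c(\partial J)\leq\pi_c(H)+\frac8{3D}\sum_y\pi_c(y)\deg_H(y)\leq7\pi_c(H).
\]
By Lemma~\ref{lem:iso} and Fact~\ref{fact:sparse}, we get $\pi_c(J)(1-\pi_c(J))\leq CD^{1/2-5/9}=CD^{-1/18}$. Applying Fact~\ref{fact:sparse} once more to pass from $J$ to $I$, we find some $\varepsilon=Cd^{-1/18}$, independent of $I$, such that
\[
\pi_c(I)\leq\varepsilon\qquad\text{or}\qquad\pi_c(I)\geq1-\varepsilon.
\]

For large $d$, we have $\varepsilon<1/2<\pi_c(\Z^d\setminus A_\infty)$. Add the vacant components one at a time, starting from the empty set. At some point, the mass of their union jumps from at most $\varepsilon$ to at least $1-\varepsilon$. The component added at this point has mass at least $1-2\varepsilon$.
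\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
We may take $c=0$, so that $\pi_c=\nu^{\otimes d}$ with $\nu(k):=2^{-|k|}/3$. In this proof, expectations refer to $\nu$ and its powers. Let $\Phi(s):=s(1-s)$. For $f:\Z^d\to[0,1]$, set
\[
\nabla_if(x):=\max\big(0,\ f(x)-f(x+e_i),\ f(x)-f(x-e_i)\big).
\]
We prove by induction on $d\geq1$ that
\begin{equation}\label{eq:bobkov}
\Phi(\E f)\leq\E\bigg[\Big(\Phi(f)^2+33^2\sum_{i=1}^d(\nabla_if)^2\Big)^{1/2}\bigg].
\end{equation}
The lemma follows by taking for $f$ the indicator function of $\Z^d\setminus J$.

Let $d=1$ and $\delta_j:=f(j)-f(j-1)$. For $k\geq1$, the Cauchy--Schwarz inequality gives
\[
(f(k)-f(0))^2\leq4\cdot2^{k/2}\sum_{j=1}^k2^{-j/2}\delta_j^2.
\]
Therefore, $\sum_{k\geq1}\nu(k)(f(k)-f(0))^2\leq16\sum_{j\geq1}\nu(j)\delta_j^2$, and the negative half-line is symmetric. In these bounds, each edge of $\Z$ is weighted by the smaller $\nu$-mass of its two ends. Charging each edge to an end at which $f$ is largest, we obtain $\Var f\leq32\,\E[(\nabla_1f)^2]$. Hence
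\[
\Phi(\E f)=\E[\Phi(f)]+\Var f\leq\E\big[\Phi(f)+32(\nabla_1f)^2\big].
\]
For $0\leq r\leq1/4$ and $0\leq s\leq1$, we have $(r+32s^2)^2\leq r^2+1040s^2\leq r^2+33^2s^2$. This gives \eqref{eq:bobkov} for $d=1$.

For $d\geq2$, let $\E'$ average over the first $d-1$ coordinates, and put $h:=\E'f$, a function of the last one. The case of dimension $1$ gives
\[
\Phi(\E f)\leq\E\big[(\Phi(h)^2+33^2(\nabla_dh)^2)^{1/2}\big].
\]
By the induction hypothesis and by convexity, respectively,
\[
\Phi(h)\leq\E'\bigg[\Big(\Phi(f)^2+33^2\sum_{i<d}(\nabla_if)^2\Big)^{1/2}\bigg]\qquad\text{and}\qquad\nabla_dh\leq\E'[\nabla_df].
\]
We conclude with the inequality $((\E'X)^2+(\E'Y)^2)^{1/2}\leq\E'[(X^2+Y^2)^{1/2}]$.
\end{proof}

\section{Bad sites are sparse}\label{sec:bad}

\begin{definition}
A site is \defini{safe} if it belongs to an infinite connected set of good sites.
\end{definition}

\begin{proposition}\label{prop:safe}
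Almost surely, for all large $m$, every connected set that contains $0$ and has at most $m$ elements contains at most $2^{-d}m$ sites that are not safe.
\end{proposition}

We first group the sites into \defini{blocks} $2\kappa+\{0,1\}^d$, where $\kappa\in\Z^d$. Let $\mathcal B$ be the set of the labels $\kappa$ whose block contains a bad site, and let $q:=e^{-d^3}$. No independence is available, but the additivity of $\Delta_1$ and $\Delta_2$ replaces it.

\begin{fact}\label{fact:joint}
For every finite $K\subset\Z^d$, we have $\P[K\subset\mathcal B]\leq q^{|K|}$.
\end{fact}

\begin{proof}
Let $k:=|K|\geq1$. If $K\subset\mathcal B$, then we can choose in each of the $k$ blocks a site $c$, together with an index $j\in\{1,2\}$, such that $\Delta_j(\pi_c)\geq1$. There are $2^{(d+1)k}$ possible choices. Fix one of them. Some index $j$ is used at least $k/2$ times. Let $\varphi$ be the sum of the corresponding weights $\pi_c$. On the event under consideration, $\Delta_j(\varphi)\geq k/2$.

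For every $s\in\Z$, we have $\sum_{i\in\Z}\max(2^{-|s-2i|},2^{-|s-2i-1|})=2$. As the chosen sites lie in distinct blocks, this gives $\|\varphi\|_\infty\leq(2/3)^d$. By \eqref{eq:tail},
\[
\P[K\subset\mathcal B]\leq\left(2^{d+1}\exp\Big(-\frac{(3/2)^d}{250D^2}\Big)\right)^k,
\]
which is at most $q^k$ when $d$ is large.
\end{proof}

The rest of the argument is of the kind used for greedy lattice animals \cite{CGGK}.

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
We work on the lattice of labels. Call a label \defini{enclosed} if it belongs to no infinite component of $\Z^d\setminus\mathcal B$. If a label is not enclosed, then all the sites of its block are safe. The labels of the blocks that meet a connected set form a connected set, and each block has $2^d$ sites. It is therefore enough to prove the following: almost surely, for all large $m$, every connected $\Gamma\ni0$ with $|\Gamma|\leq m$ contains at most $4^{-d}m$ enclosed labels.

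\medskip\noindent\textbf{Step 1: Witnesses.}
For $\ell\geq1$, say that $x$ is \defini{$\ell$-blocked} if $\mathcal B$ contains a self-avoiding path of $\ell$ points, with diagonal steps allowed, that lies in the planar square $x+[-\ell,\ell]^2\times\{0\}^{d-2}$. We use the standard duality of planar site percolation \cite[Chapter~2]{K82}: a finite component of the complement of a subset of $\Z^2$ is surrounded by a circuit of this subset, with diagonal steps allowed. Applied in the plane through $x$, it shows that every enclosed label $x$ is $\ell$-blocked for some $\ell$. (If $x\in\mathcal B$, take $\ell=1$.)

For given $x$ and $\ell$, there are at most $(2\ell+1)^28^{\ell}\leq72^\ell$ possible paths. If $x_1,\dots,x_k$ are at mutual $\|\cdot\|_\infty$-distances larger than $2\ell$, then their paths are disjoint. Fact~\ref{fact:joint} thus gives
\begin{equation}\label{eq:blocked}
\P[x_1,\dots,x_k\text{ are all }\ell\text{-blocked}]\leq(72q)^{\ell k}.
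\end{equation}

\medskip\noindent\textbf{Step 2: Long witnesses.}
By \eqref{eq:blocked} with $k=1$, the probability that some point of $[-m,m]^d$ is $\ell$-blocked for some $\ell>\ln m$ is at most $2(2m+1)^d(72q)^{\ln m}$. This is summable in $m$.

\medskip\noindent\textbf{Step 3: Short witnesses.}
Fix $1\leq\ell\leq\ln m$ and set
\[
k:=\big\lceil4^{-d}2^{-\ell}(5\ell)^{-d}m\big\rceil\leq m.
\]
Assume that some connected $\Gamma\ni0$ with $|\Gamma|\leq m$ contains more than $4^{-d}2^{-\ell}m$ points that are $\ell$-blocked. Choosing greedily, we find $k$ of them at mutual $\|\cdot\|_\infty$-distances larger than $2\ell$. Order them as they appear in a depth-first tour of a spanning tree of $\Gamma$ started at $x_0:=0$. Then $\sum_{i=1}^k\|x_i-x_{i-1}\|_1\leq2m$. The number of sequences with this property is at most
\[
2^{dk}\binom{2m+dk}{dk}\leq\Big(\frac{17m}k\Big)^{dk}.
\]
By \eqref{eq:blocked}, the probability of our assumption is at most
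\[
\Big[\big(17\cdot4^d\,2^\ell(5\ell)^d\big)^d(72q)^\ell\Big]^k\leq\exp\big(k\ell(Cd^2-d^3)\big)\leq e^{-k}.
\]
Since $k\geq4^{-d}m^{1-\ln2}(5\ln m)^{-d}$, these bounds are summable over the pairs $(m,\ell)$ such that $1\leq\ell\leq\ln m$.

\medskip
By the Borel--Cantelli Lemma, almost surely, the events of Steps 2 and 3 occur for only finitely many $m$. For the other values of $m$, each $\Gamma$ contains at most $\sum_{\ell\geq1}4^{-d}2^{-\ell}m=4^{-d}m$ enclosed labels.
\end{proof}

\section{The infinite cluster}\label{sec:inf}

Throughout this section, we work on the almost sure event of Proposition~\ref{prop:safe}. We take $d$ large enough for Proposition~\ref{prop:giant} to give $\pi_c(\mathcal C_c)\geq4/5$ at every good site $c$.

\begin{fact}\label{fact:infinite}
If $c$ is safe, then $\mathcal C_c$ is infinite.
\end{fact}

\begin{proof}
Let $c'\sim c''$ be good sites. Since $\pi_{c''}\leq2\pi_{c'}$, we have $\pi_{c''}(\mathcal C_{c'})\geq3/5$. The components $\mathcal C_{c'}$ and $\mathcal C_{c''}$ must then intersect, so they are equal. If $c$ is safe, it follows that $\pi_{c'}(\mathcal C_c)\geq4/5$ for infinitely many $c'$. As $\sum_{c'}\pi_{c'}(\mathcal C_c)=|\mathcal C_c|$, the set $\mathcal C_c$ is infinite.
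\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $E_n$ be the infinite component of $\Z^d\setminus A_n$, which is unique because $A_n$ is finite. We have $\partial E_n\subset A_n$, and the number of edges that we want to bound from below is
\[
N_n:=\sum_{y\in\partial E_n}\deg_{E_n}(y).
\]
Let $c$ be safe. By Fact~\ref{fact:infinite}, we have $\mathcal C_c\subset E_n$, so $\pi_c(E_n)\geq4/5$. We also have $1-\pi_c(E_n)\geq\pi_c(A_n)$. Lemma~\ref{lem:iso} applied to $E_n$ thus gives
\[
\frac45\,\pi_c(A_n)\leq33\sum_{y\in\partial E_n}\pi_c(y)\deg_{E_n}(y).
\]
We sum over the safe sites $c$. Since $\sum_c\pi_c(y)=1$ for every $y$, we obtain
\[
33N_n\geq\frac45\sum_{c\text{ safe}}\pi_c(A_n)=\frac45\sum_{u\in\Z^d}\pi_0(u)\,\big|\{x\in A_n:x+u\text{ is safe}\}\big|.
\]
For fixed $u$, the set $A_n+u$ is contained in a connected set that contains $0$ and has at most $n+\|u\|_1$ elements. By Proposition~\ref{prop:safe}, it contains at least $(1-2^{-d}-o(1))n$ safe sites. Fatou's Lemma yields
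\[
\liminf_{n\to\infty}\frac{N_n}n\geq\frac{4(1-2^{-d})}{5\cdot33}>\frac1{50}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dens}]
Safe sites exist by Proposition~\ref{prop:safe}, so $\Z^d\setminus A_\infty$ has an infinite component by Fact~\ref{fact:infinite}.

Let $(S,\delta)$ be either $(A_\infty,Cd^{-1/3})$ or $(\Fill(A_\infty),Cd^{-1/18})$. In both cases, $\pi_c(S)\leq\delta$ for every safe site $c$. For the first pair, this is Fact~\ref{fact:sparse}. For the second one, it follows from Proposition~\ref{prop:giant}, because the infinite component $\mathcal C_c$ is disjoint from $\Fill(A_\infty)$.

Let $R$ be compact. Let $R'$ be a finite union of closed axis-parallel cubes whose interior contains $R$, and put $Q_r:=\Z^d\cap rR'$. Then $|Q_r|=(\vol(R')+o(1))r^d$. Adding $O(r)$ sites to $Q_r$ turns it into a connected set containing $0$. By Proposition~\ref{prop:safe},
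\[
\sum_{c\in Q_r}\pi_c(S)\leq(\delta+2^{-d}+o(1))\,|Q_r|.
\]
The left-hand side is equal to $\sum_{x\in S}\pi_x(Q_r)$. The distance from $rR$ to the complement of $rR'$ tends to infinity, so $\pi_x(Q_r)\to1$ uniformly over $x\in\Z^d\cap rR$. Hence
\[
\limsup_{r\to\infty}\ r^{-d}|S\cap rR|\leq(\delta+2^{-d})\vol(R').
\]
As $\vol(R')$ can be taken arbitrarily close to $\vol(R)$, the theorem is proved.
\end{proof}

\begin{remark}
Suppose that each walker is released from a free site, chosen in any way as a function of the past, and is conditioned to reach a wall. Then \eqref{eq:last} and \eqref{eq:harm} still hold, with $p_n$ proportional to the Green function of the walk killed on $A_n\cup\partial A_n$. Both theorems are therefore valid for all such processes.
\end{remark}

We end with three problems that our method leaves open.

\begin{question}
Is the external boundary of linear size in every dimension $d\geq2$, as expected in \cite{DJ}? Does the complement of $A_\infty$ percolate for $d=3$?
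\end{question}

\begin{question}
A vacant path may be too narrow for a walker to use it. For large $d$, does $A_n$ have linearly many walls of positive harmonic measure? This is the lattice counterpart of the conjecture made in \cite{DJ} for Euclidean DLA.
\end{question}

\begin{question}
Is the upper density of $A_\infty$ bounded by a quantity that decays faster than every power of $d$?
\end{question}

\begin{thebibliography}{99}
\bibitem{Fre} D.~\textsc{Freedman}, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Annals of Probability, vol.~1, p.~910--925, 1973.
\end{thebibliography}

\end{document}
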